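\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[includehead,includefoot,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
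\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\fract}{Frac}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Non-normal $\TT$-varieties and locally nilpotent derivations]
{Locally nilpotent derivations on affine $\TT$-varieties: the non-normal case and undecidability in higher complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it 2020 Mathematics Subject Classification}: 14R20, 13N15, 14M25, 03D35.\\
{\it Key words}: torus action, locally nilpotent derivation, non-normal variety, rigid variety, Hilbert's tenth problem}

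\begin{abstract}
Consider an affine variety $X=\spec A$ over an algebraically closed field $\KK$ of characteristic 0 on which a torus $\TT$ acts effectively. Liendo classified the homogeneous locally nilpotent derivations of $A$ when $X$ is normal and the action has complexity at most one.

We remove the normality assumption. The equivalence classes of derivations are read off from the conductor and the polyhedral divisor of the normalization. The degrees in a class of horizontal type are the lattice points of a shifted cone that satisfy exponential polynomial equations along its boundary, and every such system of equations over $\KK$ occurs. We also show that there is no effective classification in arbitrary complexity: no algorithm decides whether a smooth affine variety over $\overline{\QQ}$ admits a non-trivial action of the additive group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
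\tableofcontents

\section*{Introduction}

Let $M$ be a lattice of rank $n$ and let $\TT=\spec\KK[M]$. By an affine $\TT$-variety we mean an integral affine variety $X=\spec A$ with an effective $\TT$-action. We do not require $X$ to be normal. The action amounts to a grading
$$A=\bigoplus_{m\in M}A_m\chi^m,\qquad A_m\subseteq K_0,$$
where $K_0$ is the field of invariant rational functions. Its complexity is $\dim X-n$. The $\KK_+$-actions normalized by $\TT$ correspond to the homogeneous locally nilpotent derivations (LNDs) of $A$. Those which annihilate $K_0$ are of \emph{fiber type}, and the others are of \emph{horizontal type}. Two LNDs are \emph{equivalent} if they have the same kernel. A classification has to list the equivalence classes, and then the members of each class.

Flenner and Zaidenberg \cite{FZ} did this for normal $\CC^*$-surfaces, and Liendo \cite{Li1} for all normal $\TT$-varieties of complexity at most 1. In his answer the classes are given by rays and vertices of a polyhedral divisor, and the degrees in a class of horizontal type by linear inequalities and a congruence. The result was extended to perfect fields by Langlois and Liendo \cite{LL}, and to all fields by Langlois \cite{La}. In higher complexity the fiber type is classified in \cite{Li2}, while Kishimoto, Prokhorov and Zaidenberg \cite{KPZ} relate $\KK_+$-actions on cones to polar cylinders. All these results concern normal varieties. Without normality the toric case was settled by D\'iaz and Liendo \cite{DL}, see also Boldyrev and Gaifullin \cite{BG}.

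In Theorems \ref{fiber} and \ref{horizontal} we classify the homogeneous LNDs on every affine $\TT$-variety of complexity 1. The classes still have a combinatorial description. The degrees of horizontal type, however, obey conditions of a new kind. They form a translate of the set of lattice points $l$ in a cone which satisfy equations
$$\sum\nolimits_jP_j(l)\gamma_j(l)=0$$
on finitely many cosets parallel to proper faces of the cone. Here the $P_j$ are polynomials and the $\gamma_j$ are characters. By Theorem \ref{realization} every such system over $\KK$ occurs. Over $\CC$ we thus know exactly which sets are, up to translation, the sets of degrees of a class of horizontal type. These sets are semilinear if $X$ is seminormal or $\dim X\leq 3$ (Corollary \ref{semilinear}), and need not be so in dimension 4.

One would also like to remove the bound on the complexity and keep a criterion that can be checked. Theorem \ref{undecidable} shows that this is impossible, even for smooth varieties. Given a recursively enumerable set $\Pi\subseteq\ZZ_{\geq0}$, we construct a one-parameter algebraic family of smooth affine varieties $X_a$ such that, for all but finitely many $a\in\ZZ_{\geq0}$, the variety $X_a$ has a non-trivial $\KK_+$-action if and only if $a\in\Pi$. Hence no algorithm decides whether a smooth affine $\TT$-variety has a nonzero homogeneous LND. Varieties without non-trivial $\KK_+$-actions are called rigid. Rigidity is known to be hard to verify, see e.g., \cite{CM}, but to our knowledge its undecidability is new. We do not determine the smallest complexity in which it appears.

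Several of our tools have earlier sources. Beldiev and Perepechko \cite{BP} use the conductor to descend $\KK_+$-actions from the normalization of a surface, and Lemma \ref{descent} is of the same nature. Lemma \ref{linearization} is a form of the description of submodules by Noetherian operators. Encoding Diophantine equations by the eigenvalues of Euler operators is a known device, see \cite{DeLi}. Our way of realizing such operators by maps of vector bundles was suggested by the Fourier transform of Laumon and Rothstein \cite{Lau,Ro}, although the proofs do not use it.

Section \ref{pre} recalls the normal case. Section \ref{com1} contains the classification in complexity 1, and Section \ref{higher} the undecidability theorem. In Section \ref{app} we discuss the Makar-Limanov invariant and the finite generation of kernels.

Throughout, the base field $\KK$ is algebraically closed of characteristic 0.

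\section{Preliminaries}\label{pre}

\subsection{Normalization and invariant divisors}

Let $N$ be the lattice dual to $M$. We write $\bar X=\spec\bar A$ for the normalization of a $\TT$-variety $X=\spec A$, and $\cc=\{f\in A\mid f\bar A\subseteq A\}$ for the conductor. It is a nonzero homogeneous ideal of the $M$-graded algebra $\bar A$. A \emph{conductor divisor} is a prime divisor of $\bar X$ on which $\cc$ vanishes, that is, one lying over the non-normal locus of $X$. There are finitely many of them, and they are $\TT$-invariant.

Suppose that the complexity is 1. By \cite{AH} we have
$$\bar A=\bigoplus_{m\in\sigma^\vee\cap M}H^0\big(C,\OO_C(\lfloor\DD(m)\rfloor)\big)\chi^m,\qquad \DD(m)=\sum_{z\in C}\min\langle m,\Delta_z\rangle\cdot z.$$
Here $C$ is a smooth curve, $\sigma\subseteq N_\QQ$ is a pointed cone, and $\DD=\sum\Delta_z\cdot z$ is a proper polyhedral divisor with tail cone $\sigma$. If $C$ is projective, then $\deg\DD=\sum\Delta_z$ is strictly contained in $\sigma$, and so does not contain $0$.

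The invariant prime divisors of $\bar X$ are of two kinds \cite[Section 3]{PS}. There is a divisor $D_\rho$ for every extremal ray $\rho$ of $\sigma$, provided that $\rho\cap\deg\DD=\emptyset$ when $C$ is projective. We call these rays \emph{admissible}, and identify a ray with its primitive vector. There is also a divisor $D_{z,v}$ for every $z\in C$ and every vertex $v$ of $\Delta_z$. If $\mu(v)$ is the least positive integer with $\mu(v)v\in N$, then
\begin{equation}\label{orders}
\ord_{D_\rho}(f\chi^m)=\langle m,\rho\rangle,\qquad
\ord_{D_{z,v}}(f\chi^m)=\mu(v)\big(\ord_zf+\langle m,v\rangle\big).
\end{equation}

\subsection{Locally nilpotent derivations}

The following facts can be found in \cite[Chapter 1]{Fr}.

\begin{lemma}\label{basic}
Let $\partial\neq0$ be an LND on a finitely generated domain $A$.
\begin{enumerate}[(i)]
\item There are $0\neq h\in\ker\partial$ and $x\in A_h$ such that $\partial x=1$ and $A_h=(\ker\partial)_h[x]$ is a polynomial ring. The kernel of $\partial$ in $\fract A$ is $\fract(\ker\partial)$.
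\item The LNDs equivalent to $\partial$ are the derivations $f\partial$, with $0\neq f\in\fract(\ker\partial)$, which preserve $A$.
\item The derivation $\partial$ extends uniquely to an LND on $\bar A$.
\end{enumerate}
\end{lemma}

Thus the homogeneous LNDs on $A$ are those on $\bar A$ which preserve $A$, and two of them are equivalent on $A$ if and only if they are equivalent on $\bar A$. From now on LNDs are assumed to be nonzero.

For $\rho\in N$ we put $\partial_\rho(f\chi^m)=\langle m,\rho\rangle f\chi^m$. Consider next an open subset $C_0=\spec\KK[t]\simeq\AF^1$ of $C$, and a maximal cone $\omega^\vee$ of the normal quasifan of $\DD|_{C_0}$. For $m\in\omega^\vee$ we have $\DD(m)|_{C_0}=\sum\langle m,v_z\rangle\cdot z$, where $v_z$ is a vertex of $\Delta_z$. We call the pair $(C_0,\omega^\vee)$ \emph{admissible} if at most one of the $v_z$ lies outside $N$. We then let
$$L=\{l\in M\mid\langle l,v_z\rangle\in\ZZ\ \ \forall z\in C_0\},\qquad S=\omega^\vee\cap L,\qquad u^l=\chi^l\prod_{z\in C_0}(t-z)^{-\langle l,v_z\rangle}\quad(l\in L).$$

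\begin{theorem}[{\cite[Theorems 3.8, 3.28 and Corollaries 3.10, 3.13, 3.30, 3.31]{Li1}}]\label{liendo}
Assume that the complexity is 1.
\begin{enumerate}[(1)]
\item The classes of homogeneous LNDs of fiber type on $\bar A$ correspond bijectively to the admissible rays $\rho$. Each LND in the class of $\rho$ has the form $\varphi\chi^e\partial_\rho$ with $\varphi\in K_0$ and $\langle e,\rho\rangle=-1$.
\item The classes of homogeneous LNDs of horizontal type on $\bar A$ correspond bijectively to the admissible pairs. The kernel for $(C_0,\omega^\vee)$ is $\bigoplus_{l\in S}\KK u^l$.
\end{enumerate}
\end{theorem}

\section{Locally nilpotent derivations on non-normal $\TT$-varieties of complexity 1}\label{com1}

We fix a $\TT$-variety $X=\spec A$ of complexity 1 and nonzero homogeneous generators $a_i=f_i\chi^{m_i}$ of $A$. The first lemma, which holds in any complexity, tells which classes descend from $\bar A$ to $A$.

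\begin{lemma}\label{descent}
For a homogeneous LND $\partial$ on $\bar A$ the following are equivalent.
\begin{enumerate}[(i)]
\item Some homogeneous LND equivalent to $\partial$ preserves $A$.
\item $\cc\cap\ker\partial\neq0$.
\item The valuation of every conductor divisor is non-trivial on $\fract(\ker\partial)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (i) we may assume that $\partial$ preserves $A$. Write $A_h=R[x]$ as in Lemma \ref{basic}. The ring $R\simeq A_h/(x)$ is finitely generated, so $g\bar R\subseteq R$ for some nonzero $g\in R$. As $\bar A_h=\bar R[x]$ and $\bar A$ is a finite $A$-module, $h^jg\in\cc$ for large $j$. This gives (ii). Conversely, under (ii) there is a nonzero homogeneous $h\in\cc\cap\ker\partial$, and $h\partial(A)\subseteq h\bar A\subseteq A$.

Clearly (ii) implies (iii). Suppose that (ii) fails, and invert all nonzero elements of $\ker\partial$. Then $\bar A$ becomes a polynomial ring in one variable over a field, and $\cc$ becomes a nonzero proper ideal. A maximal ideal containing it contracts to a height one prime of $\bar A$ which contains $\cc$ and meets $\ker\partial$ in $0$. So (iii) fails.
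\end{proof}

\subsection{Homogeneous LNDs of fiber type}

For an extremal ray $\rho$ of $\sigma$ and $e\in M$ with $\langle e,\rho\rangle=-1$, we let
$$\Phi_{\rho,e}=\bigcap_{\langle m_i,\rho\rangle>0}f_i^{-1}A_{m_i+e}\subseteq K_0.$$

\begin{theorem}\label{fiber}
The classes of homogeneous LNDs of fiber type on $A$ correspond bijectively to the admissible rays $\rho$ such that $D_\rho$ is not a conductor divisor. The class of $\rho$ consists of the derivations $\varphi\chi^e\partial_\rho$ with $\langle e,\rho\rangle=-1$ and $0\neq\varphi\in\Phi_{\rho,e}$. Their degrees form a finite union of translates of the monoid generated by the $m_i$ lying in $\rho^\perp$.
\end{theorem}

\begin{proof}
The field of constants of $\partial_\rho$ is $K_0(\chi^m\mid m\in\rho^\perp\cap M)$. By \eqref{orders}, the only invariant prime divisor whose valuation is trivial on this field is $D_\rho$. So the first assertion follows from Theorem \ref{liendo} and Lemma \ref{descent}.

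The derivation $\varphi\chi^e\partial_\rho$ sends $a_i$ to $\langle m_i,\rho\rangle\varphi f_i\chi^{m_i+e}$. Hence it preserves $A$ if and only if $\varphi\in\Phi_{\rho,e}$. It is then locally nilpotent, as it has degree $-1$ for the non-negative grading $A=\bigoplus_jA_{(j)}$ defined by $\rho$.

Finally, choose $i$ with $j=\langle m_i,\rho\rangle>0$. Multiplication by $a_i$ embeds $\bigoplus_e\Phi_{\rho,e}\chi^e$ in $A_{(j-1)}$. So it is a finite torsion-free module over $A_{(0)}=\KK[a_i\mid m_i\in\rho^\perp]$, which gives the last assertion.
\end{proof}

\subsection{Homogeneous LNDs of horizontal type}

In the next definition and lemma, $L$ is any lattice and $S=\omega^\vee\cap L$ for a polyhedral cone $\omega^\vee\subseteq L_\QQ$ of full dimension. For a face $\tau$ of $\omega^\vee$ we let $L_\tau$ be the group generated by $S\cap\tau$. It consists of the lattice points in the linear span of $\tau$.

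\begin{definition}
An \emph{exponential polynomial} over a field $\Omega\supseteq\KK$ is a function on $L$ of the form $g(l)=\sum_jP_j(l)\gamma_j(l)$, with finitely many polynomials $P_j$ over $\Omega$ and characters $\gamma_j:L\to\Omega^*$. A \emph{boundary coset} is a coset of $L_\tau$ in $L$, for a face $\tau\neq\omega^\vee$.

A \emph{boundary system} on $S$ is a finite family of pairs $(\Lambda_i,g_i)$, where $\Lambda_i$ is a boundary coset and $g_i$ is an exponential polynomial. Its \emph{solutions} are the $l\in S$ such that $g_i(l)=0$ for every $i$ with $l\in\Lambda_i$.
\end{definition}

\begin{lemma}\label{representation}
Let $U$ be a finite dimensional vector space over an algebraically closed field $\Omega\supseteq\KK$. Let $\psi:S\to(\End U,\circ)$ be a homomorphism of monoids whose image contains $0$. For every $x\in U$ and every subspace $U'$, the set $\{l\in S\mid\psi(l)x\in U'\}$ is the set of solutions of a boundary system.
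\end{lemma}

\begin{proof}
We may assume that $U'$ is the kernel of a linear form $\lambda$. Decompose $U=\bigoplus U_j$ into stable subspaces on which each $\psi(l)$ has a single eigenvalue $\gamma_j(l)$. The function $\gamma_j$ is multiplicative and takes the value $0$. Hence its support is $S\cap\tau_j$ for a face $\tau_j\neq\omega^\vee$. On $U_j$ the action of $S\cap\tau_j$ extends to $L_{\tau_j}$, where it has the form $\gamma_j(l)\exp\nu_j(l)$ with $\nu_j$ additive and nilpotent.

Write $l\in S$ as a sum of elements of a fixed finite generating set. If at least $\dim U_j$ summands lie outside $\tau_j$, then $\psi(l)$ vanishes on $U_j$, because so does any product of $\dim U_j$ commuting nilpotent operators. Thus $\psi|_{U_j}$ is supported on finitely many cosets $l'+L_{\tau_j}$ with $l'\in S$. For $l\in S$ in such a coset,
$$\psi(l)|_{U_j}=\gamma_j(l-l')\,\psi(l')\exp\nu_j(l-l').$$
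Since $L_{\tau_j}$ is a direct summand of $L$, characters and polynomials extend from it to $L$. We obtain finitely many boundary cosets $\Lambda_b$ and exponential polynomials $g_b$ such that
$$\lambda(\psi(l)x)=\sum_{b\,:\,l\in\Lambda_b}g_b(l)\qquad\forall l\in S.$$

It remains to separate the terms. Each $\Lambda_b$ is the zero set in $L$ of a polynomial $q_b$, namely a sum of squares of rational affine functions. Let $J$ be a non-empty set of indices, and let $\tau$ be the intersection of the faces belonging to the $\Lambda_b$, $b\in J$. The set $S\cap\bigcap_{b\in J}\Lambda_b$, if non-empty, consists of the lattice points of a polyhedron with tail cone $\tau$. So it meets only finitely many cosets $\Lambda$ of $L_\tau$, and each of these lies in $\bigcap_{b\in J}\Lambda_b$. The pairs
$$\Big(\Lambda,\ \Big(\sum_{b\in J}g_b\Big)\prod_{b\notin J}q_b\Big),$$
for all such $J$ and $\Lambda$, form the required system.
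\end{proof}

\begin{lemma}\label{linearization}
Let $Q$ be a finite $\bar A$-module and let $Q'\subseteq Q$ be an $A$-submodule. There exist an algebraically closed field $\Omega\supseteq\KK$, a finite dimensional $\Omega$-vector space $U$ on which $\bar A$ acts $\Omega$-linearly, an $\bar A$-linear map $\iota:Q\to U$ whose image spans $U$, and a subspace $U'\subseteq U$, such that $Q'=\iota^{-1}(U')$.
\end{lemma}

\begin{proof}
Take a primary decomposition $Q'=\bigcap Q_i$ over $A$, with $Q_i$ being $\pp_i$-primary, and choose $r$ with $\pp_i^rQ\subseteq Q_i$ for all $i$. Then $Q_i$ is the preimage of $U_i'=(Q_i/\pp_i^rQ)_{\pp_i}$ under the map $Q\to U_i=(Q/\pp_i^rQ)_{\pp_i}$. The artinian local ring $(A/\pp_i^r)_{\pp_i}$ has a coefficient field $\kappa_i\supseteq\KK$. The space $U_i$ is finite dimensional over $\kappa_i$, and $\bar A$ acts on it $\kappa_i$-linearly.

Embed all the $\kappa_i$ over $\KK$ in an algebraically closed field $\Omega$. We take for $U$ the span of the image of $Q$ in $\bigoplus U_i\otimes_{\kappa_i}\Omega$, and for $U'$ its intersection with $\bigoplus U_i'\otimes_{\kappa_i}\Omega$.
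\end{proof}

We can now complete the classification.

\begin{theorem}\label{horizontal}
Let $X=\spec A$ be an affine $\TT$-variety of complexity 1, not necessarily normal.
\begin{enumerate}[(1)]
\item The classes of homogeneous LNDs of horizontal type on $A$ correspond bijectively to the admissible pairs $(C_0,\omega^\vee)$ such that no $D_{z,v_z}$ with $z\in C_0$ is a conductor divisor.
\item For each such pair there are a homogeneous derivation $\delta$ of $K_0[M]$ and a boundary system on $S$, with set of solutions $\Sigma$, such that the class consists exactly of the derivations
$$\lambda u^l\delta,\qquad\lambda\in\KK^*,\quad l\in\Sigma.$$
In particular, its set of degrees is $\deg\delta+\Sigma$.
\item The common kernel of these LNDs on $A$ is $\bigoplus_{l\in\Sigma'}\KK u^l$, where $\Sigma'$ is the set of solutions of a second boundary system on $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
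Fix an admissible pair. By \eqref{orders}, the order of $u^l$ along an invariant prime divisor is a positive multiple of $\langle l,w\rangle$, where
$$w=\rho\ \text{ for }D_\rho,\qquad w=v-v_z\ \text{ for }D_{z,v},\ z\in C_0,\qquad w=v+\sum_{z\in C_0}v_z\ \text{ for }D_{\infty,v}.$$
The last case arises only for $C=C_0\cup\{\infty\}=\PP^1$, and then $w\in\deg\DD$ is nonzero. Hence the invariant prime divisors whose valuation is trivial on the kernel are the $D_{z,v_z}$, $z\in C_0$. Now (1) follows from Theorem \ref{liendo} and Lemma \ref{descent}.

Let $\partial$ be a homogeneous LND on $A$ in the given class. By Lemma \ref{basic}(ii), the class consists of those $\lambda u^l\partial$, with $l\in L$, which preserve $A$. Choose a homogeneous $a\in A$ with $\partial a\neq0$ and $\partial^2a=0$. After scaling, $\partial a=u^{l_1}$ with $l_1\in S$. Put $\delta=u^{-l_1}\partial$. If $u^l\delta$ preserves $A$, then $u^l=u^l\delta(a)\in A$, and so $l\in S$. Thus the sets to be determined are
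$$\Sigma=\{l\in S\mid u^l\delta(a_i)\in A\ \ \forall i\}\qquad\text{and}\qquad\Sigma'=\{l\in S\mid u^l\in A\}.$$

Apply Lemma \ref{linearization} to $Q=u^{-l_1}\bar A/\cc$ and $Q'=A/\cc$, and let $\psi(l)$ be the action of $u^l$ on $U$. By Lemma \ref{descent} some $u^{l_2}$ lies in $\cc$. Then $u^{l_1+l_2}$ annihilates $Q$, so $\psi(l_1+l_2)=0$. The conditions defining $\Sigma$ and $\Sigma'$ read $\psi(l)\iota(\delta a_i)\in U'$ and $\psi(l)\iota(1)\in U'$, respectively. Lemma \ref{representation} gives (2) and (3).
\end{proof}

\begin{remark}
The proof shows how to write the equations down from a primary decomposition of $A$ in $u^{-l_1}\bar A$. The characters are the eigenvalues of the operators $\psi(l)$, and the polynomials come from their unipotent parts. If $A$ is normal, the conditions are the linear inequalities $\ord_D(u^l\delta a_i)\geq0$, and one can take all $g_i=1$. This is the situation of \cite[Theorem 3.28]{Li1}.
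\end{remark}

A subset of a lattice is \emph{semilinear} if it is a finite union of translates of finitely generated monoids. Semilinear sets are closed under Boolean operations, and include cosets of subgroups and the sets of lattice points of rational polyhedra \cite{GS}.

\begin{corollary}\label{semilinear}
If $X$ is seminormal or $\dim X\leq3$, then the set of degrees of every class of homogeneous LNDs on $A$ is semilinear.
\end{corollary}

\begin{proof}
By Theorem \ref{fiber} we need only consider the horizontal type. If $\dim X\leq3$, the boundary cosets have rank at most 1. By the Skolem--Mahler--Lech theorem \cite{Le}, the zeros of an exponential polynomial on $\ZZ$ form the union of a finite set and finitely many arithmetic progressions. So $\Sigma$ is semilinear.

Let $X$ be seminormal. In characteristic 0 this means that $b\in\bar A$ lies in $A$ if and only if $b\otimes1-1\otimes b$ is nilpotent in $\bar A\otimes_A\bar A$ \cite{Man}. Thus $A$ is cut out by finitely many equations $\iota_1(b)=\iota_2(b)$, where $\iota_1,\iota_2$ are homomorphisms from $\bar A$ to a field.

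The $l\in S$ for which all $u^l\delta(a_i)$ lie in $\bar A$ form an ideal of $S$, hence a finite union of translates of $S$. So it suffices to show that $\{l\in S\mid\iota_1(u^lb)=\iota_2(u^lb)\}$ is semilinear for $b\in\bar A$. On the relative interior of a face $\tau$, each side is a constant, possibly zero, times a character of $L_\tau$. There the equation defines the empty set or the trace of a coset of a subgroup.
\end{proof}

\subsection{Realization of boundary systems}

We now show that Theorem \ref{horizontal}(2) cannot be sharpened. Let $S=\omega^\vee\cap M$ with $\omega^\vee$ of full dimension, and let $\bar A=\KK[S][t]$ with $\deg t=0$. We treat a single equation first.

\begin{lemma}\label{one-equation}
Let $\Lambda=l_0+M_\tau$ be a boundary coset with $l_0\in S$, and let $g$ be an exponential polynomial over $\KK$. Let $\nu$ be a linear form, non-negative on $\omega^\vee$, which cuts out $\tau$, and let $c\in S$ satisfy $\nu(c)>\nu(l_0)$. There exist a graded subalgebra $B=\bigoplus B_m\chi^m$ of $\bar A$ and a nonzero $q\in\KK[t]$, whose roots avoid any prescribed finite set, with the following properties.
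\begin{enumerate}[(i)]
\item $B$ contains $q\bar A$ and $\chi^{3c}\bar A$. For $m\in S$ and large $r$, the space $B_{rm}$ contains a polynomial prime to $q$.
\item Let $l\in S$. If $l\notin\Lambda$ or $g(l)=0$, then $\chi^{c+l}\partial_t$ preserves $B$.
\item There is $f_0\in B_c$ such that $f'\notin B_{2c+l}$ whenever $f\equiv f_0\bmod q$, $l\in S\cap\Lambda$ and $g(l)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every polynomial is a linear combination of powers of linear forms. So we can write
$$g(m-c)=\sum_{j=1}^J\alpha_j\gamma_j(m)\frac{\ell_j(m)^{d_j}}{d_j!},$$
with $\alpha_j\in\KK$, characters $\gamma_j$ and linear forms $\ell_j$. Fix $d>\max d_j$. Let $R=\KK[[\xi]]^J$, and define a homomorphism $\gamma:M\to R^*$ by $\gamma(m)=\big(\gamma_j(m)\exp(\ell_j(m)\xi)\big)_j$. For $x\in R$, let $\mu(x)$ be the sum over $j$ of $\alpha_j$ times the coefficient of $\xi^{d_j}$ in $x_j$. Then $\mu(\gamma(c+l))=g(l)$.

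Embed $R$ diagonally in the ring $\tilde R=R^4$, and put $\varepsilon=(0,1,-1,\xi)$. Its derivative is $\varepsilon'=(0,0,0,1)$. The elements $1,\varepsilon,\varepsilon^2,\varepsilon'$ form an $R$-basis of $\tilde R$. Let $\theta:\tilde R\to R$ be the coordinate along $\varepsilon'$, and let $V=\ker(\mu\circ\theta)$. It contains the $R$-module
$$W=R+R\varepsilon+R\varepsilon^2+\xi^d\tilde R.$$
Put $b=\nu(c)$. On $2c+\Lambda$ we have $2b\leq\nu<3b$. For $m\in S$ we define
$$V_m=\begin{cases}
\KK\gamma(-m)+\xi^{d+2}\tilde R&\text{if }\nu(m)=0,\\
\xi^{d+2}\tilde R&\text{if }0<\nu(m)<b,\\
R+\KK\gamma(-m)\varepsilon+\xi^{d+1}\tilde R&\text{if }m\in c+M_\tau,\\
R+\xi^{d+1}\tilde R&\text{if }b\leq\nu(m)<2b\text{ and }m\notin c+M_\tau,\\
\gamma(-m)V&\text{if }m\in2c+\Lambda,\\
\tilde R&\text{otherwise.}
\end{cases}$$
Choose $4J$ distinct points $z$ of $\AF^1$ outside the prescribed set, and let $q=\prod(t-z)^{d+2}$. Taylor expansion at these points gives a homomorphism $\KK[t]\to\tilde R$. It commutes with differentiation and induces $\KK[t]/(q)\simeq\tilde R/\xi^{d+2}\tilde R$. We let $B_m$ be the preimage of $V_m$. Then (i) is clear.

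Let us check that $V_mV_{m'}\subseteq V_{m+m'}$, where $\nu(m)\leq\nu(m')$. All these spaces contain the ideal $\xi^{d+2}\tilde R$, which settles the case $0<\nu(m)<b$. If $\nu(m)=0$, we use in addition that $\gamma(-m)V_{m'}=V_{m+m'}$. If $\nu(m)\geq b$, there is something to prove only when $m+m'\in2c+\Lambda$. Then $\nu(m')<2b$, and $V_mV_{m'}\subseteq W\subseteq V_{m+m'}$. So $B$ is a subalgebra.

Now let $e=c+l$ with $l\in S$. We ask whether differentiation maps $V_m$ into $V_{m+e}$. If $\nu(m)<b$, it maps $V_m$ into $R+\xi^{d+1}\tilde R$, which lies in $V_{m+e}$ since $\nu(m+e)\geq b$. If $\nu(m)\geq b$, we may assume that $m+e\in2c+\Lambda$, and then $\nu(m)<2b$. Differentiation maps $R+\xi^{d+1}\tilde R$ into $W\subseteq V_{m+e}$.

It remains to consider $\gamma(-m)\varepsilon$ for $m\in c+M_\tau$. In this case $m+e\in2c+\Lambda$ means that $l\in\Lambda$. The derivative lies in $\gamma(-m)\varepsilon'+R\varepsilon$, so
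$$\mu\theta\big(\gamma(m+e)\cdot(\gamma(-m)\varepsilon)'\big)=\mu(\gamma(e))=g(l).$$
This proves (ii). It also proves (iii), for any $f_0$ with expansion $\gamma(-c)\varepsilon$ modulo $\xi^{d+2}$.
\end{proof}

\begin{theorem}\label{realization}
Let $\Sigma$ be the set of solutions of a boundary system on $S$ with coefficients in $\KK$. There exist $c\in S$ and an affine $\TT$-variety $\spec A$ of complexity 1, with $\bar A=\KK[S][t]$, such that the homogeneous LNDs on $A$ are exactly
$$\lambda\chi^e\partial_t,\qquad\lambda\in\KK^*,\quad e\in c+\Sigma.$$
\end{theorem}

\begin{proof}
We discard the cosets which do not meet $S$. Choose $c$ far enough in the interior of $\omega^\vee$ that Lemma \ref{one-equation} applies to every remaining pair $(\Lambda_i,g_i)$, and that $\langle c,\rho\rangle\geq2$ for every extremal ray $\rho$ of the dual cone $\omega$. We obtain subalgebras $B^i$ and polynomials $q_i$. We take the $q_i$ prime to each other and to $t$. Let $S'$ be the monoid of all $m\in S$ with $\langle m,\rho\rangle\neq1$ for every $\rho$, and put
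$$A=\KK[S'][t]\ \cap\ \big(\KK[S][t^2,t^3]+\chi^c\bar A\big)\ \cap\ \bigcap\nolimits_iB^i,\qquad q=t^2\prod\nolimits_iq_i.$$

Since $q\KK[t]\subseteq A$, the element $t$ is integral over $A$. Let $m\in S$ and let $r$ be large. The space $A_{rm}$ contains $q$ and, by the Chinese remainder theorem, a polynomial prime to $q$. Hence $\chi^{rm}\in A[t]$. So $\bar A$ is finite over $A$, and $A$ is finitely generated by the Artin--Tate lemma. As $\chi^{3c}\bar A\subseteq A$, the algebra $\bar A$ is indeed the normalization of $A$.

For each $\rho$ there is $m'\in S$ with $\langle m',\rho\rangle=1$. Multiplying by $\chi^{m'}$ shows that $\cc$ has no nonzero homogeneous element with degree in $\rho^\perp$. So every $D_\rho$ is a conductor divisor, and by Theorem \ref{fiber} there is no LND of fiber type on $A$.

The algebra $\bar A$ has a single admissible pair, and its homogeneous LNDs of horizontal type are the $\lambda\chi^e\partial_t$ with $e\in S$. If $e\notin c+S$, then $\chi^e\partial_t(q)\notin A$ because $q''(0)\neq0$. If $e=c+l$ with $l\in S$, then $\chi^e\partial_t$ preserves the first two algebras in the definition of $A$. For $l\in\Sigma$ it preserves every $B^i$ as well. If $l$ violates the $i$-th equation, choose $f$ congruent modulo $q_i$ to the polynomial $f_0$ of Lemma \ref{one-equation}(iii), and divisible by the other $q_j$. Then $f\chi^c\in A$, whereas $\chi^e\partial_t(f\chi^c)\notin B^i$.
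\end{proof}

\begin{corollary}
Let $\KK$ have infinite transcendence degree over $\QQ$. Up to translation and isomorphism of lattices, the sets of degrees of classes of horizontal type on affine $\TT$-varieties of complexity 1 are exactly the sets of solutions of boundary systems.
\end{corollary}

\begin{proof}
A boundary system is defined over a finitely generated field, and this field embeds in $\KK$. So the assertion follows from Theorems \ref{horizontal} and \ref{realization}.
\end{proof}

\begin{example}
Let $S=\ZZ^2\times\ZZ_{\geq0}$, and impose the equation $l_2=l_1^2$ on $\Lambda=\ZZ^2\times\{0\}$. We obtain a fourfold with normalization $(\KK^*)^2\times\AF^2$ whose homogeneous LNDs have the degrees
$$c+\big(\{(j,j^2,0)\mid j\in\ZZ\}\cup(\ZZ^2\times\ZZ_{>0})\big).$$
This set is not semilinear, so the bound on the dimension in Corollary \ref{semilinear} is sharp. The equation $l_2=2^{l_1}$ can be imposed in the same way.
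\end{example}

\section{Locally nilpotent derivations in higher complexity}\label{higher}

In this section we attach to a Diophantine equation a smooth affine variety which has a non-trivial $\KK_+$-action if and only if the equation is solvable. We first translate solvability into the existence of an ample invertible subsheaf in a certain vector bundle. We then build a family of affine planes on which such subsheaves account for all LNDs.

The notation is independent of Section \ref{com1}. A vector bundle and its pullbacks are denoted by the same letter.

\subsection{A vector bundle on an elliptic curve}

Let $E$ be an elliptic curve with three distinct points $o,p,p'$, and let $\zeta$ be a local parameter at $o$. We let $G\to E$ be the $\KK_+$-torsor with fiber coordinate $v$ over $E\setminus\{o\}$ and $v+1/\zeta$ near $o$.

For a vector bundle $\cW$ on $E$, the operator $\partial_v$ acts locally nilpotently on $H^0(G,\cW)$ with kernel $H^0(E,\cW)$. It is surjective locally over $E$, and so it is surjective if $H^1(E,\cW)=0$. Hence $H^0(G,\cW)=0$ if $H^0(E,\cW)=0$. If $h^0(E,\cW)=1$ and $h^1(E,\cW)=0$, then $H^0(G,\cW)$ has a basis
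\begin{equation}\label{basis}
f_0,f_1,f_2,\ldots\qquad\text{with}\qquad\partial_vf_0=0,\quad\partial_vf_j=f_{j-1}.
\end{equation}
No rational function on $E$ has just one simple pole, so $\partial_vf=1$ has no solution in $H^0(G,\OO)$. Thus $H^0(G,\OO)=\KK$, and therefore
\begin{equation}\label{small}
h^0(G,\cN)\leq1\quad\text{for every line bundle $\cN$ of degree $\leq0$ on $E$.}
\end{equation}

We let $\cV$ be the sheaf of triples
$$(a_1,a_2,b)\in\OO(p-p'+o)\oplus\OO(o)\oplus\OO(p)$$
such that $a_1-b/\zeta$ and $a_2-b/\zeta$ are regular at $o$. The last coordinate gives an exact sequence
\begin{equation}\label{extension}
0\to\OO(p-p')\oplus\OO\to\cV\xrightarrow{\ b\ }\OO(p)\to0.
\end{equation}
So $\cV$ is a vector bundle of rank 3 and degree 1, and its section $(0,1,0)$ vanishes nowhere.

\begin{lemma}\label{bundle}
Let $\cN$ be a line bundle on $E$. If $\deg\cN<0$, then $H^0(E,\cV\otimes\cN)=0$. If $\deg\cN=0$, then $h^0(E,\cV\otimes\cN)=1$ and $h^1(E,\cV\otimes\cN)=0$. Moreover, $\cV$ is ample.
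\end{lemma}

\begin{proof}
If $\deg\cN<0$, a nonzero section has $b\neq0$. So we may take $\cN=\OO(-p)$ and $b=1$. But $a_2\in H^0(\OO(o-p))=0$, contrary to the condition at $o$.

Let $\deg\cN=0$. If $\cN$ is neither $\OO$ nor $\OO(p'-p)$, the twisted left term of \eqref{extension} has no cohomology, and $b$ is an isomorphism on cohomology. In the two remaining cases $b$ and one of the $a_j$ are constant, which forces $b=0$. The sections are then spanned by $(0,1,0)$ and $(1,0,0)$, respectively, and $h^1=0$ by Riemann--Roch.

A bundle on an elliptic curve is ample if all its nonzero quotient bundles have positive degree \cite[Theorem 1.3]{Ha2}. Let $\cW$ be a quotient of $\cV$ of degree $\leq0$. For $\deg\cN=0$ we have $H^1(\cW\otimes\cN)=0$, hence $H^0(\cW\otimes\cN)=0$. So the left term of \eqref{extension} maps to zero in $\cW$. Then $\cW$ is a quotient bundle of $\OO(p)$ of degree $\leq0$, that is, $\cW=0$.
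\end{proof}

Let $t$ be the coordinate on $\KK^*$. On $G\times\KK^*$ we define two homomorphisms $\cV\to\OO(p)$ by
$$\lambda_0=a_1-a_2+tb,\qquad\lambda_1=a_1+vb.$$
They are regular over $o$, since $a_1-a_2$ is regular there and $\lambda_1=(a_1-b/\zeta)+(v+1/\zeta)b$.

\begin{lemma}\label{spectrum}
\begin{enumerate}[(i)]
\item At every point of $G\times\KK^*$ the fiber of $\cV$ contains a vector $x$ with $\lambda_0x\neq0$ and $\lambda_1x\in\{0,\lambda_0x\}$.
\item Let $\deg\cN=0$ and $W=H^0(G,\cV\otimes\cN)\otimes\KK(t)$. Then $\lambda_0$ maps $W$ bijectively onto $H^0(G,\cN(p))\otimes\KK(t)$.
\item The operator $T=\lambda_0^{-1}\lambda_1$ on $W$ is diagonalizable with eigenvalues $0,1,2,\ldots$ if $\cN=\OO$, and with eigenvalues $1,0,-1,\ldots$ if $\cN=\OO(p'-p)$. In all other cases $W$ is a free $\KK(t)[T]$-module of rank 1.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) take $(0,1,0)$ away from $p$, and $(1/\zeta_p,0,0)$ over $p$, where $\zeta_p$ is a local parameter at $p$.

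Both spaces in (ii) have bases as in \eqref{basis}, and we filter them by the kernels of the powers of $\partial_v$. Let $(f_j)$ be the basis of $W$. We have $[\partial_v,\lambda_0]=0$ and $[\partial_v,\lambda_1]=b$. Hence
$$\partial_v^j\lambda_0f_j=\lambda_0f_0,\qquad\partial_v^j\lambda_1f_j=\lambda_1f_0+j\,b(f_1),\qquad\partial_v^{j+1}\lambda_1f_j=(j+1)\,b(f_0).$$
So $\lambda_0$ is an isomorphism of filtered spaces as soon as $\lambda_0f_0\neq0$.

If $\cN$ is neither $\OO$ nor $\OO(p'-p)$, then $b(f_0)\neq0$. Thus $\lambda_0f_0\neq0$, as $t$ is transcendental. Furthermore $Tf_j$ is a nonzero multiple of $f_{j+1}$ plus lower terms. So $W$ is free on $f_0$.

If $\cN=\OO$, we can take $f_0=(0,1,0)$ and $f_1=(a_1,v,-1)$. Here $a_1$ is the section of $\OO(p-p'+o)$ with polar part $-1/\zeta$ at $o$, which exists since $H^0(\OO(p-p'))=0$. Then $b(f_0)=0$, $b(f_1)=-1$, $\lambda_0f_0=-1$ and $\lambda_1f_0=0$. So $Tf_j=jf_j$ plus lower terms.

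If $\cN=\OO(p'-p)$, we take likewise $f_0=(1,0,0)$ and $f_1=(v,a_2,-1)$. Now $\lambda_0f_0=\lambda_1f_0=1$, and $Tf_j=(1-j)f_j$ plus lower terms. In both cases $T$ is triangular with distinct diagonal entries.
\end{proof}

\subsection{Diophantine equations and sections of vector bundles}

Let $s\geq2$, and let $E_1,\ldots,E_s$ be pairwise non-isogenous elliptic curves, for instance with complex multiplication by different fields. We carry out the above construction on each of them, and put
$$B=\prod E_i,\qquad Y=\Big(\prod G_i\Big)\times\KK^*,\qquad\cV=\cV_1\boxtimes\cdots\boxtimes\cV_s,\qquad\Theta=\OO(p_1)\boxtimes\cdots\boxtimes\OO(p_s).$$
We have $\pic B=\bigoplus\pic E_i$. So a line bundle on $B$ has $s$ degrees, and it is ample if and only if all of them are positive. The bundle $\cV$ has a nowhere vanishing section $\eta_0$. It is also ample on $B$. Indeed, the $\QQ$-twists $\cV_i\langle-\epsilon p_i\rangle$ are nef for small $\epsilon>0$, hence so is their external tensor product $\cV\langle-\epsilon\Theta\rangle$, see \cite[Section 6.2]{Laz}.

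Let $P=\sum_{\alpha\in\{0,1\}^s}c_\alpha x^\alpha\in\KK[x_1,\ldots,x_s]$ be a polynomial of degree at most 1 in each variable. We assume that $P$ has no zero in $\{0,1\}^s$. On $Y$ we consider
$$\Psi=\sum\nolimits_\alpha c_\alpha\,\lambda_{\alpha_1}\otimes\cdots\otimes\lambda_{\alpha_s}:\ \cV\to\Theta.$$
At every point, $\Psi$ is nonzero on the tensor product of the vectors in Lemma \ref{spectrum}(i). So $\Psi$ is surjective, and $\cE=\ker\Psi$ is a vector bundle on $Y$.

\begin{lemma}\label{sections}
If $P$ has a zero in $\ZZ^s$, then $H^0(Y,\cE\otimes\cN)\neq0$ for some $\cN\in\pic B$ with all degrees equal to $0$. Otherwise, $H^0(Y,\cE\otimes\cN)=0$ for every $\cN\in\pic B$ with all degrees $\leq0$.
\end{lemma}

\begin{proof}
If some degree of $\cN$ is negative, then $H^0(Y,\cV\otimes\cN)=0$ by Lemma \ref{bundle} and the K\"unneth formula. Suppose that all degrees are $0$. Then $H^0(Y,\cV\otimes\cN)$ is a free $\KK[t^{\pm1}]$-module, and over $\KK(t)$ it becomes the tensor product of the spaces $W_i$ of Lemma \ref{spectrum}. On this space
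$$\Psi=(\lambda_0\otimes\cdots\otimes\lambda_0)\circ P(T_1,\ldots,T_s).$$
So $H^0(Y,\cE\otimes\cN)\neq0$ if and only if $P(T_1,\ldots,T_s)$ is not injective.

If $P(n_1,\ldots,n_s)=0$ with $n_i\in\ZZ$, choose $\cN$ so that each $n_i$ is an eigenvalue of $T_i$. A tensor product of eigenvectors then lies in the kernel.

For arbitrary $\cN$ of degrees $0$, let $I$ be the set of $i$ such that $W_i$ is free over $\KK(t)[T_i]$. Then $\bigotimes W_i$ is a direct sum of copies of $\KK(t)[T_i\mid i\in I]$, on each of which the remaining $T_j$ act by integers $n_j$. On such a copy our operator is multiplication by the polynomial obtained from $P$ by substituting the $n_j$. If $P$ has no zero in $\ZZ^s$, this polynomial is nonzero. So the operator is injective.
\end{proof}

The variety $Y$ is covered by affine lines. We get rid of them by passing to a double cover.

\begin{lemma}\label{cover}
There is a double cover $Z\to Y$, with $Z$ smooth and irreducible, such that the following hold.
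\begin{enumerate}[(i)]
\item The map $\pic B\to\pic Z$ is surjective.
\item The direct image of $\OO_Z$ is $\OO_Y\oplus\cH^{-1}$ for an ample $\cH\in\pic B$.
\item $H^0(Z,\cM^{-1})=H^1(Z,\cM^{-1})=0$ for every ample $\cM\in\pic B$.
\item If an affine variety $X$ has a dominant morphism to $Z$, then every LND on $\KK[X]$ annihilates $\KK(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar G$ be the product of the $\PP^1$-bundles which complete the $G_i$. Choose a very ample line bundle $\cH$ on $\bar G$ such that $\omega_{\bar G}\otimes\cH$ has a nonzero section. Let $\bar Z\to\bar G$ be the double cover branched along a smooth divisor $\Gamma\in|\cH^2|$. Then $\bar Z$ has a nonzero canonical form, and so it is not uniruled. We let $Z$ be the product of $\KK^*$ and the preimage of $\prod G_i$.

The variety $\Gamma$ is a smooth ample divisor both in $\bar G$ and in $\bar Z$, which have dimension $2s\geq4$. By the Grothendieck--Lefschetz theorem \cite[Chapter IV, Section 3]{Ha1}, both Picard groups restrict isomorphically to $\pic\Gamma$. So $\pic\bar G=\pic\bar Z$. Since $\pic\prod G_i=\pic B$, this gives (i). The restriction of $\cH$ to $G_i$ is very ample, so it has positive degree by \eqref{small}. This gives (ii).

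The morphism $Z\to B$ is affine, and the direct image of $\OO_Z$ is an increasing union of successive extensions of copies of $\OO_B$ and $\cH^{-1}$. The inverse of an ample line bundle on $B$ has cohomology only in degree $s\geq2$. This proves (iii).

An LND on $\KK[X]$ annihilates the unit $t$. By Lemma \ref{basic}(i), its general orbits are the lines of an open cylinder $X'\times\AF^1\subseteq X$. The dominant map from this cylinder to $\bar Z$ contracts these lines, because $\bar Z$ is not uniruled. This proves (iv).
\end{proof}

\subsection{A family of affine planes}

Since $\Psi$ is surjective, the Koszul map $x\wedge y\mapsto x\otimes\Psi y-y\otimes\Psi x$ sends $\bigwedge^2\cV$ onto $\cE\otimes\Theta$. So the vector bundle
$$\cF=(\cE\otimes\Theta)\oplus\cV\quad\text{on }Z$$
is a quotient of the pullback of the ample bundle $\cA=\bigwedge^2\cV\oplus\cV$ on $B$. We regard $\eta_0$ as a section of $\cA$ and of $\cF$. Let $r$ be the rank of $\cF$, and fix $q\geq0$ such that $\cA\otimes\Theta^q$ is globally generated on $B$. As in the construction of Bourbaki sequences, we choose general sections $\eta_1,\ldots,\eta_{r-3}\in H^0(B,\cA\otimes\Theta^q)$. We let
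\begin{equation}\label{variety}
X=\{(z,\phi)\mid z\in Z,\ \phi\in\cF_z^\vee,\ \phi(\eta_0)=1,\ \phi(\eta_1)=\cdots=\phi(\eta_{r-3})=0\}.
\end{equation}
We use only two consequences of the general choice.
\begin{enumerate}
\item[(a)] $X$ is smooth of pure dimension $\dim Z+2$.
\item[(b)] The locus $Z_j\subseteq Z$ where $\eta_1,\ldots,\eta_{r-3}$ span a subspace of dimension $r-3-j$ in $(\cF/\OO\eta_0)\otimes\Theta^q$ has codimension at least $j(j+2)$.
\end{enumerate}
Property (a) is Bertini's theorem for a base point free linear system on the smooth variety $\{\phi(\eta_0)=1\}$. Property (b) is the usual codimension of the degeneracy loci of general sections of a globally generated bundle of rank $r-1$.

By (b), the complement of the open set $Z_0$ has codimension at least 3. So $\pic Z_0=\pic Z$, and restriction to $Z_0$ does not change $H^0$ and $H^1$ of vector bundles. On $Z_0$ we have an exact sequence of vector bundles
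\begin{equation}\label{bourbaki}
0\to\OO\oplus(\Theta^{-q})^{\oplus(r-3)}\to\cF\to\cC\to0,
\end{equation}
where $\cC$ has rank 2. Over $Z_0$ the scheme $X$ is a torsor under $\cC^\vee$.

\begin{lemma}\label{affine}
$X$ is a smooth irreducible affine variety.
\end{lemma}

\begin{proof}
The fibers of $X$ over $Z_j$ have dimension at most $j+2$. By (a) and (b), the part of $X$ over $Z_0$ is dense. So $X$ is irreducible.

The variety $\{\phi\in\cA^\vee\mid\phi(\eta_0)=1\}$ over $B$ is the complement in $\PP(\cA)$ of the zero divisor of a section of the ample line bundle $\OO(1)$. Hence it is affine. Its base change by the affine morphism $Z\to B$ is affine too, and contains $X$ as a closed subvariety.
\end{proof}

\begin{lemma}\label{subsheaf}
$P$ has a zero in $\ZZ^s$ if and only if $H^0(Z_0,\cC\otimes\cM^{-1})\neq0$ for some ample $\cM\in\pic B$.
\end{lemma}

\begin{proof}
Let $\cM$ be ample. By \eqref{bourbaki} and Lemma \ref{cover}(iii), the space in question equals $H^0(Z,\cF\otimes\cM^{-1})$. By Lemmas \ref{cover}(ii) and \ref{bundle}, the summand $\cV$ of $\cF$ contributes nothing, and the space equals
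$$H^0(Y,\cE\otimes\Theta\otimes\cM^{-1})\oplus H^0(Y,\cE\otimes\Theta\otimes\cM^{-1}\otimes\cH^{-1}).$$
All degrees of $\Theta$ are 1. So both twists of $\cE$ have all degrees $\leq0$, and every line bundle with all degrees $0$ occurs as $\Theta\otimes\cM^{-1}$. We conclude by Lemma \ref{sections}.
\end{proof}

\begin{proposition}\label{criterion}
The variety $X$ admits a non-trivial $\KK_+$-action if and only if $P$ has a zero in $\ZZ^s$.
\end{proposition}

\begin{proof}
Let $K=\KK(Z)$, and let $x,y$ be affine coordinates on the generic fiber of $X\to Z$. Since $X$ is affine, $K[x,y]$ is spanned over $K$ by $\KK[X]$.

Suppose that $P$ has an integer zero. By Lemma \ref{subsheaf} and its proof, there are an ample $\cM\in\pic B$ and $\eta\in H^0(Z,\cF\otimes\cM^{-1})$ with nonzero image in $\cC\otimes\cM^{-1}$. Then $f=\phi(\eta)$ is a section of $\cM^{-1}$ on $X$. On the generic fiber it is a polynomial of degree 1. Let $\delta\neq0$ be a $K$-linear combination of $\partial_x$ and $\partial_y$ which annihilates it.

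The images under $\delta$ of a finite set of generators of $\KK[X]$ are regular over some non-empty open $Z'\subseteq Z$. The bundle $\cM$ is ample on $Z$, because $Z\to B$ is affine. So for some $j>0$ there is a nonzero $g\in H^0(Z,\cM^j)$ vanishing outside $Z'$. Now $h=gf^j$ is a nonzero regular function on $X$, with $\delta h=0$ and $\delta(\KK[X])\subseteq\KK[X]_h$. For large $i$, the derivation $h^i\delta$ preserves $\KK[X]$ and is locally nilpotent.

Conversely, let $\partial$ be an LND on $\KK[X]$. By Lemma \ref{cover}(iv) it extends to a $K$-linear LND on $K[x,y]$. By the theorems of Rentschler and Jung, the kernel of this extension is $K[w]$ for a variable $w$, and the leading form of a variable is a scalar times a power of a linear form $\ell$, see \cite[Chapter 4]{Fr}. The form $\ell$ determines a saturated subsheaf $\cM\subseteq\cC$ of rank 1. It is invertible since $Z_0$ is smooth, and it comes from $B$ by Lemma \ref{cover}(i). In view of Lemma \ref{subsheaf}, it remains to show that $\cM$ is ample on $B$.

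Let $h\in\ker\partial\subseteq\KK[X]$ have degree $d$ in $x,y$. Its leading form is a section of $\sym^d\cC$ on $Z_0$, and is a $K$-multiple of $\ell^d$. As $\cM$ is a subbundle of $\cC$ outside codimension 2, this leading form lies in $H^0(Z,\cM^d)$.

Fix $i$ and a non-constant $u\in\KK(E_i)\subseteq K$. By Lemma \ref{basic}(i) we have $u=h'/h$ with $h,h'\in\ker\partial$. Taking leading forms, we see that $u$ is a ratio of two elements of $H^0(Z,\cM^d)$ for some $d\geq0$. Suppose that the $i$-th degree of $\cM$ is $\leq0$. Then $H^0(Z,\cM^d)=H^0(Y,\cM^d)$ by Lemma \ref{cover}(ii). By \eqref{small}, the $i$-th K\"unneth factor of this space has dimension at most 1. So ratios of its elements are constant along $G_i$, a contradiction. Hence all degrees of $\cM$ are positive.
\end{proof}

The following is our main result in higher complexity.

\begin{theorem}\label{undecidable}
Let $\Pi\subseteq\ZZ_{\geq0}$ be recursively enumerable. There exist a non-empty open subset $U\subseteq\AF^1$ and a smooth morphism of affine varieties $\cX\to U$ with irreducible fibers such that, for every $a\in\ZZ_{\geq0}\cap U$, the fiber $X_a$ admits a non-trivial $\KK_+$-action if and only if $a\in\Pi$.

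In particular, no algorithm decides whether a smooth affine variety over $\overline\QQ$, given by equations, admits a non-trivial action of the additive group.
\end{theorem}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a polynomial $F(a,x)$ with integer coefficients such that $a\in\ZZ_{\geq0}$ lies in $\Pi$ if and only if $F(a,x)=0$ has an integer solution $x$. Replace each power of an unknown by a product of distinct copies of it, and add the equations stating that these copies agree. Add also one more unknown, with the equation stating that it equals 2. We obtain an equivalent system $F_j(a,x_1,\ldots,x_s)=0$ which has degree at most 1 in each $x_i$ and no solution in $\{0,1\}^s$. We may assume that $s\geq2$.

Choose $\beta_j\in\KK$ linearly independent over $\QQ$, and put $P_a=\sum\beta_jF_j(a,x)$. For $a\in\ZZ$, the integer zeros of $P_a$ are the integer solutions of the system. So the open set $U$ of all $a\in\AF^1$ for which $P_a$ has no zero in $\{0,1\}^s$ contains $\ZZ$.

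The data $Z$, $\cA$, $\eta_0$ and $q$ do not depend on $a$, and the coefficients of $\Psi$ are polynomials in $a$. Hence $\cF$ is defined on $Z\times U$, and \eqref{variety} defines a scheme $\cX$ over $Z\times U$. For general $\eta_1,\ldots,\eta_{r-3}$, properties (a) and (b) hold with $Z\times U$ in place of $Z$. As in Lemma \ref{affine}, $\cX$ is a smooth affine variety. By generic smoothness and the theorem on the dimension of fibers, we can shrink $U$ so that $\cX\to U$ is smooth and (a) and (b) hold for every fiber. Lemma \ref{affine} and Proposition \ref{criterion} give the first assertion.

For the second one, take $\KK=\overline\QQ$ and $\Pi$ non-recursive. Equations of $X_a$ are obtained by substituting $a$ in a fixed finite list of polynomials, and only finitely many integers lie outside $U$. So an algorithm as in the statement would decide membership in $\Pi$.
\end{proof}

\begin{corollary}\label{no-classification}
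There is an integer $c_0$ such that, for every torus $\TT$ over $\overline\QQ$, no algorithm decides whether a smooth affine $\TT$-variety of complexity $c_0$ admits a homogeneous LND of horizontal type.
\end{corollary}

\begin{proof}
Fix a non-recursive $\Pi$, put $c_0=\dim X_a$, and let $\TT$ act on the second factor of $X_a\times\TT$. An LND annihilates the units $\chi^m$. So the homogeneous LNDs on $\KK[X_a][M]$ are the $\chi^e\partial$ with $\partial$ an LND on $\KK[X_a]$. All of them are of horizontal type.
\end{proof}

\section{Applications}\label{app}

\subsection{The Makar-Limanov invariant}

We write $\ML(A)$ for the intersection of the kernels of all LNDs on $A$, and $\ML_h(A)$ for that of the homogeneous ones. An empty intersection is understood to be $A$. By Theorem \ref{undecidable} and Corollary \ref{no-classification}, neither $\ML(A)=A$ nor $\ML_h(A)=A$ can be decided in general. In complexity 1, on the other hand, the computation of $\ML_h$ in \cite[Theorem 4.6]{Li1} extends to the non-normal case.

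\begin{proposition}
Let $\spec A$ be an affine $\TT$-variety of complexity 1. Let $\theta$ be the face of $\sigma^\vee$ orthogonal to all the rays listed in Theorem \ref{fiber}. Then
$$\ML_h(A)=\Big(\bigoplus_{m\in\theta\cap M}A_m\chi^m\Big)\cap\bigcap_{(C_0,\omega^\vee)}\Big(\bigoplus_{l\in S}\KK u^l\Big),$$
where $(C_0,\omega^\vee)$ runs over the pairs listed in Theorem \ref{horizontal}(1). If $\spec A$ is regular in codimension 1, then $\ML_h(A)=A\cap\ML_h(\bar A)$.
\end{proposition}

\begin{proof}
The two theorems list all classes on $A$, and the kernel of a class on $A$ is the intersection of $A$ with its kernel on $\bar A$. If $\spec A$ is regular in codimension 1, there is no conductor divisor, and every class on $\bar A$ descends.
\end{proof}

\subsection{A threefold with a non-finitely generated kernel}

On a normal $\TT$-variety of complexity 1 the kernel of a homogeneous LND is finitely generated \cite[Proposition 3.11 and Corollary 3.19]{Li1}. The proof of Theorem \ref{fiber} shows that normality is not needed for the fiber type. For the horizontal type it is needed, because the system in Theorem \ref{horizontal}(3) can exclude all nonzero points of a face.

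Let $\bar A=\KK[x,y,t]$ with $\deg x=(1,0)$, $\deg y=(0,1)$ and $\deg t=0$, and let
$$A=\{f\in\bar A\mid f(x,0,1)=f(2x,0,0)\}.$$
This graded subalgebra contains $y\bar A$, $t(t-1)\bar A$ and $(1+t)x$. Hence $t$ is integral over $A$ and $\bar A=A[t]$. So $A$ is finitely generated, with normalization $\bar A$. The homogeneous LND $y\partial_t$ preserves $A$. A monomial $x^iy^j$ lies in $A$ if and only if $j>0$ or $2^i=1$. Thus the kernel is $\KK+y\KK[x,y]$, which is not finitely generated.

\end{document}
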